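\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\OH}{\mathscr{O}_H'(\R^d)}
\newcommand{\be}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}

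\begin{document}

\title[Hadamard operators and monomial operators]{Hadamard operators and monomial operators from $\cD'(X)$ to $\cD'(Y)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For arbitrary open sets $X\subset\R^d$ and $Y\subset\R^n$ we determine all continuous linear operators $\cD'(X)\to\cD'(Y)$ which send every monomial to a multiple of a monomial. On each parity class the exponents are transformed by an affine map, and the coefficients are the values of a meromorphic function subject to explicit conditions on its poles, zeros and growth. Operators with all monomials as eigenvectors are a special case. Thus Vogt's characterization of the Hadamard operators on $\cD'(\R^d)$ is extended to every open set and to every pair of open sets, and the families of eigenvalues are described. We also characterize the operators which send monomials to polynomials with a bounded number of terms.
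\end{abstract}

\maketitle

This paper is about continuous linear operators between spaces of distributions which respect the monomials. Such an operator $L$ is a \emph{Hadamard operator} if $Lx^\alpha=m_\alpha x^\alpha$ for all $\alpha\in\N_0^d$. Vogt \cite{V1} proved that the Hadamard operators on $\cD'(\R^d)$ are the maps $S\mapsto S\star T$, where $T\in\OH$ has its support in one of the sets $W_\delta=\{x:\min_j|x_j|\ge\delta\}$, $\delta>0$. The product is defined by $(S\star T)\vp=S_x(T_\xi\vp(x\xi))$, with $x\xi$ taken coordinatewise. The condition $T\in\OH$ means that, for every $k$, $T$ is a finite sum $\sum\theta^\beta t_\beta$ with $(1+|x|)^kt_\beta$ bounded, where $\theta_j=x_j\partial_j$.

In \cite{V2} he showed that Hadamard operators on $\cD'(\Omega)$ also have the form $S\mapsto S\star T$, and he found the condition on $\supp T$. The distributions $T$ which occur are identified there when $0\in\Omega$, when $\Omega$ meets no coordinate hyperplane, and for sets like $\R^d\setminus\{0\}$. For general $\Omega$ the description still contains the requirement that $T_\xi\vp(\cdot\,\xi)$ be a test function. Temperate distributions are treated in \cite{V3}, smooth functions in \cite{V0} and real analytic functions in \cite{DL,DLV}.

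We allow arbitrary open sets, which may be different for the source and the target, and we also drop the assumption that the monomials are eigenvectors. We call $L$ a \emph{monomial operator} if each $Lx^\alpha$ is a scalar multiple of some monomial, with no assumption on its exponent. The name is taken from Agler and McCarthy \cite{AM}, who study such operators on $L_2[0,1]$, with exponents that need not be integers, by means of weighted composition operators.

For $\eps\in\{0,1\}^d$ let $N_\eps=\eps+2\N_0^d$. For $J\subset\{1,\dots,d\}$ let $\cE'_J$ be the space of all $U\in\cE'(\R^d)$ which, for every $k$, are finite sums $\sum\theta^\beta u_\beta$, where the $u_\beta$ are compactly supported $C^k$-functions whose derivatives of order $\le k$ vanish on the hyperplanes $x_j=0$, $j\in J$. The following statement collects Theorem \ref{had}, Corollary \ref{omega} and Theorems \ref{mon} and \ref{sparse}.

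\begin{main}
Let $X\subset\R^d$ and $Y\subset\R^n$ be open and non-empty.

1. Let $n=d$ and let $J$ be the set of those $j$ for which $Y$ meets $\{y_j=0\}$. There is a Hadamard operator $\cD'(X)\to\cD'(Y)$ with eigenvalues $m_\alpha$ if and only if
$$m_\alpha=U(x^\alpha)\quad\text{for some }U\in\cE'_J\text{ with }(\supp U)\,Y\subset X.$$
In particular, for every open $\Omega$ the Hadamard operators on $\cD'(\Omega)$ are exactly the maps $S\mapsto S\star T$ where $T\in\OH$, $\supp T\subset W_\delta$ for some $\delta>0$, and $(1/\supp T)K\Subset\Omega$ for all compact $K\subset\Omega$.

2. The monomial operators $\cD'(X)\to\cD'(Y)$ are exactly those given by
$$Lx^\alpha=m_\eps(\alpha)\,|y|^{\ell_\eps(\alpha)}(\operatorname{sgn}y)^{\ell_\eps(\eps)},\qquad\alpha\in N_\eps,\quad\eps\in\{0,1\}^d,$$
where the $\ell_\eps$ are admissible affine maps (Definition \ref{adm}), the $m_\eps$ are meromorphic functions satisfying the pole, growth and zero conditions of Definition \ref{sym}, and the support condition \eqref{supp} holds.

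3. Let $L:\cD'(X)\to\cD'(Y)$ be continuous and linear and map polynomials to polynomials. The number of terms of $Lx^\alpha$ is bounded if and only if $L\circ q(\theta)$ is a finite sum of monomial operators for some polynomial $q\ne0$.
\end{main}

Every admissible affine map occurs for $X=\R^d$, and the factor $q(\theta)$ cannot be omitted. We also describe the eigenvalue families on $\cD'(\R^d)$ by entire functions, and we decide which Hadamard operators on $C^\infty(\R^d)$ extend to $\cD'(\R^d)$. For the latter, \cite[Section 5]{V1} gives a sufficient condition.

Interpolation of eigenvalues by holomorphic functions was used for real analytic functions by Doma\'nski and Langenbruch \cite{DL}. As in \cite{V2}, we work with the transposed operator and identify compactly supported distributions by their moments. The main new step is Theorem \ref{rigid}, which shows that continuity forces the exponents to be affine.

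We write $\R_*=\R\setminus\{0\}$, $Y_*=Y\cap\R_*^n$, $B_R=[-R,R]^d$ with $R\ge1$, and $\be=(1,\dots,1)$. The unit vectors are $e_j$, the $C^k$-norm is $\|\cdot\|_k$, and $\theta_j^*=-\theta_j-1$ is the transpose of $\theta_j$. Operators are always linear and continuous. For distributions and locally convex spaces see \cite{MV,LS}.

\section{Basic properties}

For $z\in\C^d$, $x\in\R_*^d$ and $k\in\N_0$ we put
$$x^{z,\eps}=\prod_j|x_j|^{z_j}(\operatorname{sgn}x_j)^{\eps_j},\qquad s(z)=\sum_j\Re z_j,$$
$$\Pi_k=\{z:\Re z_j\ge-k\text{ for all }j\},\qquad q_k(z)=\prod_j(z_j+1)\cdots(z_j+k).$$
Parities $\eps$ are added modulo $2$. Note that $|q_k|\le|q_{k'}|$ on $\Pi_k$ if $k\le k'$. For $I\subset\{1,\dots,d\}$ let
$$\Gamma^I_\eps(z)=\prod_{j\in I}\Gamma\Big(\frac{z_j+1+\eps_j}{2}\Big),$$
and let $\Gamma_\eps$ be the product over all $j$. The $j$-th factor has no zeros, and it has simple poles at $z_j=-1-\nu$, $\nu\in\eps_j+2\N_0$. The same notation is used in dimension $n$.

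\begin{definition}
$\cN$ is the algebra of functions $F$ which are holomorphic near $\Pi_0$ and satisfy an estimate $|F(z)|\le C(1+|z|)^NR^{s(z)}$ on $\Pi_0$.
\end{definition}

This algebra has no zero divisors. It is stable under shifts by $\alpha\in\N_0^d$. Restriction to a ray $\zeta\mapsto\alpha+\zeta w$, $w\in\N_0^d$, gives a function of class $\cN$ in one variable.

\begin{lemma}\label{uniq}
If $F\in\cN$ vanishes at all $\alpha\in N_\eps$ with $\min_j\alpha_j$ sufficiently large, then $F=0$.
\end{lemma}

\begin{proof}
For $d=1$ the function $F(z)(1+z)^{-N}R^{-z}$ is bounded in the right half-plane and its zeros violate the Blaschke condition. For $d>1$ apply this to one variable after the other.
\end{proof}

For a polynomial $Q\ne0$ there is a constant $C$ such that
\begin{equation}\label{div}
|f(z)|\le C\max_{|w|\le1}|(Qf)(z+w)|
\end{equation}
for all $z$ and all $f$ holomorphic near the closed unit ball around $z$. To see this well-known inequality, take a unit vector $w$ at which the principal part of $Q$ has a value $c\ne0$. Write $Q(z+\tau w)=c\prod(\tau-\tau_i)$ and apply the maximum principle to $cf(z+\tau w)\prod(1-\bar\tau_i\tau)$.

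The Mellin transforms of a compactly supported $u\in L_1$ are
$$\widehat u_\eps(z)=\int u(x)\,x^{z,\eps}\,dx,\qquad z\in\Pi_0.$$
Their values on $N_\eps$ are moments of $u$. The next two lemmas are a compactly supported version of classical facts on this transform (cf.\ \cite{Ig}). We prove them in the form we need.

\begin{lemma}\label{mellin}
1. Let $u\in C^{dk}(\R^d)$ have support in $B_R$. Then $q_k\widehat u_\eps$ extends holomorphically to $\{\Re z_j>-k-1\text{ for all }j\}$ and is bounded by $C\|u\|_{dk}R^{s(z)}$ on $\Pi_k$. For $0\le\nu<k$, $\widehat u_\eps$ has no pole along $z_j=-1-\nu$ if $\nu+\eps_j$ is odd or if $\partial_j^\nu u=0$ on $x_j=0$.

2. Let $\vp\in\cD(B_R)$. Then $\widehat\vp_\eps/\Gamma_\eps$ is entire and, for all $k,l$,
\begin{equation}\label{est}
|q_k(z)\widehat\vp_\eps(z)|\le C_{k,l,R}\|\vp\|_{dk+l}(1+|z|)^{-l}R^{s(z)},\qquad z\in\Pi_k.
\end{equation}
Moreover, $\widehat\vp_\eps/\Gamma^I_\eps$ is entire for all $\eps$ if and only if $\vp$ is flat on the hyperplanes $x_j=0$, $j\notin I$.
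\end{lemma}

\begin{proof}
Integration by parts gives
$$q_k(z)\widehat u_\eps(z)=(-1)^{dk}\int\partial^{k\be}u(x)\,x^{z+k\be,\eps+k\be}\,dx,$$
hence the extension and the bound. Fix the variables $z'$ other than $z_j$, with non-negative real parts, and let $f(x_j)=\int u(x)(x')^{z',\eps'}dx'$. By Taylor's formula the residue of $\widehat u_\eps$ at $z_j=-1-\nu$ is
$$(1+(-1)^{\nu+\eps_j})f^{(\nu)}(0)/\nu!.$$
By analytic continuation in $z'$ this gives all assertions on the absence of poles. Conversely, if the residue vanishes for all $z'$ and $\eps$, then the restriction of $\partial_j^\nu u$ to $x_j=0$ has vanishing moments and is zero. Finally, \eqref{est} follows from 1., since $\theta_j^*$ multiplies the transform by $z_j$.
\end{proof}

\begin{lemma}\label{pw}
Let $F/\Gamma_\eps$ be entire, and let $|q_kF|\le C_k(1+|z|)^{-k}R^{s(z)}$ on $\Pi_k$ for every $k$. Then there is $\vp\in\cD(B_R)$ with $\widehat\vp_\eps=F$ and $\widehat\vp_{\eps'}=0$ for $\eps'\ne\eps$.
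\end{lemma}

\begin{proof}
The estimate on $\Pi_k$ holds with every power of $1+|z|$, because $|q_k|\le|q_{k'}|$ there for $k'\ge k$. Hence
$$\vp(x)=(4\pi)^{-d}\int_{\R^d}F(c+it)\,x^{-c-it-\be,\eps}\,dt,\qquad x\in\R_*^d,$$
does not depend on $c\in(-1,\infty)^d$. Letting $c_j\to\infty$ we get $\vp=0$ outside $B_R$, and $c=-\be/2$ shows that $\vp\in L_1$. Fourier inversion gives $\widehat\vp_\eps=F$ on $\Pi_0$. The other transforms vanish by parity.

The function $F_j(z)=-z_jF(z-e_j)$ satisfies the hypotheses with parity $\eps+e_j$. Indeed, $z_j\Gamma_\eps(z-e_j)/\Gamma_{\eps+e_j}(z)$ equals $2$ or $z_j$, and $|z_jq_k(z)|\le|q_{k+1}(z-e_j)|$ on $\Pi_k$. The $L_1$-function which belongs to $F_j$ has the same moments as the distribution $\partial_j\vp$. For $\alpha\in N_{\eps+e_j}$ with $\alpha_j=0$ we use here that $\eps_j=1$, so that $F$ is regular at $\alpha-e_j$ and $F_j(\alpha)=0$. By induction all derivatives of $\vp$ are in $L_1$, so $\vp$ is smooth.
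\end{proof}

For an operator $L:\cD'(X)\to\cD'(Y)$ we always denote by $M:\cD(Y)\to\cD(X)$ its transpose. For each compact $K\subset Y$, $M$ maps $\cD(K)$ continuously into $\cD(K')$ for some compact $K'\subset X$. When $\eps$ is fixed we write $F_\vp=\widehat{(M\vp)}_\eps$. Then $F_\vp\in\cN$ and
\begin{equation}\label{mom}
F_\vp(\alpha)=(Lx^\alpha)(\vp),\qquad\alpha\in N_\eps.
\end{equation}
The polynomials are dense in $\cD'(X)$, so $L$ is determined by the $Lx^\alpha$.

\section{Exponents}

We begin with a lemma in one variable. Its last two steps use the classical device of taking differences of an integer-valued function, as in the elementary proofs of Hilbert's irreducibility theorem.

\begin{lemma}\label{one}
Let $d=1$, $0\ne\Delta\in\cN$ and $h>0$. Let $C$ be an $r\times r$ matrix of meromorphic functions such that the entries of $\Delta C$, $\Delta e^{hC}$ and $\Delta e^{-hC}$ extend to functions in $\cN$. Assume that the eigenvalues of $C(\nu)$ are integers whenever $\nu\in\N$ and $\Delta(\nu)\ne0$. Then there are constants $a_j,b_j$ with
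$$\det(w-C(\zeta))=\prod_{j=1}^r(w-a_j\zeta-b_j).$$
\end{lemma}

\begin{proof}
We work in $\Re\zeta>0$. After dividing $\Delta$ by a multiple of $(1+\zeta)^NR^\zeta$ we may assume $|\Delta|\le1$ and $\|\Delta e^{\pm hC}\|\le1$. Let $\lambda_j(\zeta)$ be the eigenvalues and $c_k(\zeta)$, $1\le k\le r$, their elementary symmetric functions. Then $\Delta^kc_k\in\cN$ and
\begin{equation}\label{log}
h|\Re\lambda_j|\le-\log|\Delta|.
\end{equation}

\emph{Step 1: the $c_k$ are holomorphic.} At a pole $\zeta_0$ some eigenvalue would have a Puiseux expansion beginning with a negative power of $\zeta-\zeta_0$. On a suitable ray and branch its real part would grow like a negative power of $|\zeta-\zeta_0|$, contrary to \eqref{log}.

\emph{Step 2: real parts.} Write $\Delta=B\Delta_1$, where $B$ is the Blaschke product of the zeros of $\Delta$. Then $u=-\log|\Delta_1|$ is harmonic and non-negative. Fix a sign and let $g_k$ be the $k$-th elementary symmetric function of the $e^{\pm h\lambda_j}$. By Step 1 its singularities are removable. We have $|\Delta^kg_k|\le r^k$, and division by $B^k$ preserves this bound. So $|g_k|\le r^ke^{ku}$, and
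$$|e^{\pm h\lambda_j}|\le2\max_k|g_k|^{1/k}\le2re^u.$$
By Harnack's inequality for $u$ there is $c>0$ such that
$$|\Re\lambda_j(\zeta)|\le cx\qquad\text{for }x\ge1,\ |\zeta-x|\le x/2.$$

\emph{Step 3: moduli.} Let $\Lambda=\max_j|\lambda_j|$. Take $\zeta_1$ with $|\zeta_1-x|\le x/4$, an eigenvalue $\lambda$ at $\zeta_1$, and $t=\Im\lambda$. The function
$$f(\zeta)=\sum_j\frac1{2cx+it-\lambda_j(\zeta)}$$
is holomorphic for $|\zeta-x|<x/2$, and each term has positive real part. Since $\Re f(\zeta_1)\ge1/(3cx)$, Harnack's inequality gives $\Re f(x)\ge1/(9cx)$. Hence $|2cx+it-\lambda_j(x)|\le9rcx$ for some $j$, and therefore
$$\Lambda(\zeta_1)\le\Lambda(x)+10rcx.$$
Iteration along the powers of $5/4$ shows that $\Lambda(\zeta)=O(x)$ for $|\zeta-x|\le x/4$.

\emph{Step 4: the $c_k$ are polynomials.} Let $\nabla g(\zeta)=g(\zeta+1)-g(\zeta)$. By Step 3 and Cauchy's estimate, $\nabla^{k+1}c_k(x)=O(1/x)$. At an integer $\nu$ this difference is an integer, unless one of $\Delta(\nu),\dots,\Delta(\nu+k+1)$ is zero. Thus the function
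$$\nabla^{k+1}c_k(\zeta)\prod_{i=0}^{k+1}\Delta(\zeta+i)^k,$$
which is in $\cN$, vanishes at all large integers. By Lemma \ref{uniq}, $\nabla^{k+1}c_k=0$. So $c_k$ agrees on $\N$ with a polynomial $p_k$. The same lemma, applied to $\Delta^k(c_k-p_k)$, gives $c_k=p_k$.

\emph{Step 5: the eigenvalues are affine.} For large $x$ the $\lambda_j(x)$ are now given by convergent Puiseux series at infinity, with exponents $\le1$ by Step 3. Suppose that one of them has a term $ax^\rho$ with $a\ne0$ and $\rho\notin\{0,1\}$, and take the largest such $\rho$. Then $\nabla^2\lambda_j(x)\sim a\rho(\rho-1)x^{\rho-2}$, which is non-zero and tends to $0$. But $\nabla^2\lambda_j(\nu)$ is an integer whenever $\Delta(\nu)\Delta(\nu+1)\Delta(\nu+2)\ne0$. By Lemma \ref{uniq} this happens for infinitely many $\nu$, a contradiction.
\end{proof}

If $Lx^\alpha$ is a polynomial we write
$$Lx^\alpha=\sum_{p\in E(\alpha)}m_{\alpha,p}\,y^p\qquad\text{with all }m_{\alpha,p}\ne0.$$
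We recover the exponents $p$ as eigenvalues of quotients of moment matrices, as in Prony's method.

\begin{theorem}\label{rigid}
Let $L:\cD'(X)\to\cD'(Y)$ be an operator such that $Lx^\alpha$ is a polynomial for all $\alpha\in N_\eps$. Assume that, for some polynomial $q\ne0$, the set $E(\alpha)$ has at most $r$ elements whenever $q(\alpha)\ne0$. Then there are at most $r$ affine maps $\ell_j:\C^d\to\C^n$ such that, for every $\alpha\in N_\eps$, each element of $E(\alpha)$ is one of the $\ell_j(\alpha)$.
\end{theorem}

\begin{proof}
Take $r$ minimal. If $r=0$, then $qF_\vp=0$ for all $\vp$ by Lemma \ref{uniq}, and all $E(\alpha)$ are empty. Otherwise choose $\alpha^0\in N_\eps$ with $q(\alpha^0)\ne0$ such that $E(\alpha^0)$ has $r$ elements $p^1,\dots,p^r$. Choose polynomials $Q_j$ with $Q_j(p^k)=\delta_{jk}$. For $\vp\in\cD(Y)$ define the $r\times r$ matrix
$$H_\vp=\big(F_{Q_j(\theta^*)Q_k(\theta^*)\vp}\big)_{j,k}.$$
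With $V_\alpha=(Q_j(p))_{j\le r,\,p\in E(\alpha)}$, formula \eqref{mom} gives
$$H_\vp(\alpha)=V_\alpha\diag\Big(m_{\alpha,p}\int\vp\,y^p\,dy\Big)V_\alpha^{T},\qquad\alpha\in N_\eps.$$

Fix $\psi\in\cD(Y)$, $\psi\ge0$, $\psi\neq0$, with support in one open orthant. None of its moments is zero. Hence $\Delta=q\det H_\psi\in\cN$ does not vanish at $\alpha^0$. Put
$$C_i=H_{\theta_i^*\psi}H_\psi^{-1},\qquad i=1,\dots,n.$$
Call $\alpha\in N_\eps$ regular if $\Delta(\alpha)\ne0$. At a regular point $V_\alpha$ has at most $r$ columns and rank $r$, so it is invertible, and
\begin{equation}\label{diag}
C_i(\alpha)=V_\alpha\diag(p_i)_{p\in E(\alpha)}V_\alpha^{-1}.
\end{equation}
Therefore $C_iC_k=C_kC_i$ and $H_{\theta_i^*\vp}=C_iH_\vp$ at regular points, for all $\vp$. Multiplying by a power of $\Delta$ and using Lemma \ref{uniq}, we see that these equations hold identically.

Fix $i$ and let $\psi_t(y)=e^{-t}\psi(y_1,\dots,e^{-t}y_i,\dots,y_n)$. For $|t|\le h$, $h$ small, this is a smooth curve in $\cD(Y)$ with derivative $\theta_i^*\psi_t$. So $\partial_tH_{\psi_t}=C_iH_{\psi_t}$, and $H_{\psi_t}=e^{tC_i}H_\psi$ wherever $\Delta\ne0$. By Cramer's rule $\Delta C_i$ and $\Delta e^{\pm hC_i}$ have entries in $\cN$. In view of \eqref{diag}, Lemma \ref{one} applies to $C_i(\alpha^0+\zeta w)$ for every $w\in2\N_0^d$.

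Some linear combination of the $C_i$ has simple eigenvalues at $\alpha^0$. Near $\alpha^0$ it has a holomorphic basis of eigenvectors, and this basis diagonalizes all $C_i$. Let $\ell_1(z),\dots,\ell_r(z)\in\C^n$ be the joint eigenvalues. They are holomorphic near $\alpha^0$, and by Lemma \ref{one} each $\ell_j(\alpha^0+\zeta w)$ is affine in $\zeta$. So the homogeneous Taylor terms of degree $\ge2$ of $\ell_j$ at $\alpha^0$ vanish on $2\N_0^d$, and $\ell_j$ is affine.

For $v\in\C^n$ let $P_v(z,p)=\prod_jv\cdot(p-\ell_j(z))$. Then $P_v(z,C_1(z),\dots,C_n(z))=0$ near $\alpha^0$, hence identically. By \eqref{diag}, $P_v(\alpha,p)=0$ for regular $\alpha$ and $p\in E(\alpha)$. To reach the remaining $\alpha$, consider $G(z)=F_{P_v(z,\theta^*)\vp}(z)$. It belongs to $\cN$ and
$$G(\alpha)=\sum_{p\in E(\alpha)}m_{\alpha,p}P_v(\alpha,p)\int\vp\,y^p\,dy,\qquad\alpha\in N_\eps.$$
So $\Delta G$ vanishes on $N_\eps$, and $G=0$. As $\vp$ is arbitrary, $P_v(\alpha,p)=0$ for all $\alpha\in N_\eps$, $p\in E(\alpha)$ and $v\in\C^n$. This forces $p=\ell_j(\alpha)$ for some $j$.
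\end{proof}

For monomial operators we can say which affine maps appear.

\begin{definition}\label{adm}
An affine map $\ell(z)=Az+b$ is \emph{admissible} for $\eps$ and $Y$ if the $n\times d$ matrix $A$ has non-negative entries, $\ell(N_\eps)\subset\Z^n$, and none of the monomials $y^{2Ae_j}$ changes sign on $Y$. We denote by $\eta\in\{0,1\}^n$ the parity of $\ell(\eps)$.
\end{definition}

For admissible $\ell$ and $\alpha\in N_\eps$ we have $y^{\ell(\alpha),\eta}=\pm y^{\ell(\alpha)}$ on $Y_*$, with a sign independent of $y$. If $Y$ meets $\{y_i=0\}$, then the $i$-th row of $A$ is integral, so $\ell_i(\alpha)\equiv\eta_i$ modulo $2$. For $Y=\R^n$ admissibility just means $A\in\N_0^{n\times d}$ and $b\in\Z^n$.

\begin{proposition}\label{admis}
For a monomial operator $L$ and each $\eps$ there is an admissible $\ell$ such that
\begin{equation}\label{form}
Lx^\alpha=m_\alpha\,y^{\ell(\alpha),\eta}\ \text{ for }\alpha\in N_\eps,\qquad m_\alpha=0\ \text{ if }\ell(\alpha)\notin\N_0^n.
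\end{equation}
\end{proposition}

\begin{proof}
We may assume that not all these $Lx^\alpha$ vanish. By Theorem \ref{rigid}, $Lx^\alpha=\mu_\alpha y^{\ell(\alpha)}$, where $\ell(z)=Az+b$ and $\ell(\alpha)\in\N_0^n$ whenever $\mu_\alpha\ne0$. With $\psi$ as in the last proof, $\mu_\alpha\ne0$ if and only if $F_\psi(\alpha)\ne0$. Fix $j$. Lemma \ref{uniq}, applied to $F_\psi(z)F_\psi(z+2e_j)$, gives $\alpha$ with $\mu_\alpha\mu_{\alpha+2e_j}\ne0$. So $2Ae_j\in\Z^n$. Applied on the ray, it shows that $\mu_{\alpha+2\nu e_j}\ne0$ for infinitely many $\nu$. So $2Ae_j\in\N_0^n$. It follows also that $\ell(N_\eps)\subset\Z^n$.

Now let $\psi,\psi'$ be two such test functions, in orthants with sign vectors $\sigma,\sigma'$. Put $\Psi(z)=\int\psi|y|^{\ell(z)}dy$, and define $\Psi'$ likewise. These functions are in $\cN$ and are positive on $N_\eps$, and $F_\psi(\alpha)=\mu_\alpha\sigma^{\ell(\alpha)}\Psi(\alpha)$. By Lemma \ref{uniq}, $(F_\psi\Psi')^2=(F_{\psi'}\Psi)^2$. Hence $F_\psi\Psi'=\pm F_{\psi'}\Psi$ with a fixed sign. So $(\sigma\sigma')^{\ell(\alpha)}$ is constant on $\{\alpha:\mu_\alpha\ne0\}$, and $(\sigma\sigma')^{2Ae_j}=1$.
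\end{proof}

\section{Symbols}

We turn to the coefficients. Let $\cI(Y)$ be the family of the sets $\{i:y_i=0\}$, $y\in Y$. It always contains the empty set.

\begin{definition}\label{sym}
Let $\ell(z)=Az+b$ be admissible for $\eps$ and $Y$. A meromorphic function $m$ on $\C^d$ is a \emph{symbol} for $\ell$ if the following conditions hold.
\begin{itemize}
\item[(S1)] $m(z)\,\Gamma^I_\eta(\ell(z))/\Gamma_\eps(z)$ is entire for every $I\in\cI(Y)$.
\item[(S2)] There is $R\ge1$ such that for every $k$ there are $C,N$ with
$$|q_k(z)m(z)|\le C\,\frac{(1+|Az|)^N}{(1+|z|)^k}\,R^{s(z)},\qquad z\in\Pi_k.$$
\item[(S3)] $m(\alpha)=0$ if $\alpha\in N_\eps$ and $\ell(\alpha)\notin\N_0^n$.
\end{itemize}
\end{definition}

A constant component $\ell_i$ has parity $\eta_i$, so its gamma factor is finite and (S1) makes sense. A symbol belongs to $\cN$ and is therefore determined by its values on $N_\eps$.

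\begin{proposition}\label{symbol}
Let $\ell$ be admissible. There is an operator $L:\cD'(\R^d)\to\cD'(Y)$ with \eqref{form} if and only if $m_\alpha=m(\alpha)$, $\alpha\in N_\eps$, for a symbol $m$. In this case $L$ can be chosen so that $Lx^\alpha=0$ for $\alpha\notin N_\eps$.
\end{proposition}

\begin{proof}
We may assume that some $m_\alpha\ne0$. In both directions the constant components of $\ell$ are then non-negative. For $\vp\in\cD(Y)$ put $\Phi_\vp(z)=\widehat\vp_\eta(\ell(z))$.

\emph{Necessity.} Fix $\psi\ge0$ in $\cD(Y)$ with $\int\psi=1$ and support in one open orthant. Then $\Phi_\psi$ is entire and has no real zeros. Put $m=F_\psi/\Phi_\psi$. By \eqref{mom}, $m(\alpha)=m_\alpha$, and (S3) holds. Choose $\gamma\in2\N_0^d$ with $\ell(\gamma)\ge0$. For $\vp\in\cD(Y)$ the function $F_\vp\Phi_\psi-F_\psi\Phi_\vp$, shifted by $\gamma$, is in $\cN$ and vanishes on $N_\eps$. Hence
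\begin{equation}\label{mult}
F_\vp=m\,\Phi_\vp,\qquad\vp\in\cD(Y).
\end{equation}

Let $y^0\in Y$, $I=\{i:y^0_i=0\}$, $z^0\in\C^d$ and $w=\ell(z^0)$. There is $\vp=\vp_1\otimes\dots\otimes\vp_n$, supported in a small box around $y^0$, for which the entire function $\widehat\vp_\eta/\Gamma^I_\eta$ does not vanish at $w$. Indeed, if $i\in I$ and $w_i=-1-\nu$ is a pole of the $i$-th gamma factor, take $\vp_i(t)=t^\nu$ near $0$. Otherwise take $\vp_i$ supported away from $0$ with $\int\vp_i(t)t^{w_i,\eta_i}dt\ne0$. By \eqref{mult} the function in (S1) is the quotient of $F_\vp/\Gamma_\eps$ by $(\widehat\vp_\eta/\Gamma^I_\eta)\circ\ell$. So it is holomorphic at $z^0$, which proves (S1).

For $z\in\Pi_k$ put $\psi_z(y)=\psi(y)y^{-\ell(z),\eta}$. Then $\Phi_{\psi_z}(z)=1$, so $(q_km)(z)=(q_kF_{\psi_z})(z)$. All $M\psi_z$ have their support in one cube $B_{R_0}$. By \eqref{est} and the continuity of $M$ there are $C,N$, depending on $k$, with
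$$|q_k(z)m(z)|\le C\|\psi_z\|_N(1+|z|)^{-k}R_0^{s(z)}.$$
Here $\|\psi_z\|_N\le C'(1+|Az|)^NR_1^{\sum|\Re z_j|}$, where $R_1\ge1$ depends only on $A$ and $\supp\psi$. Since $\sum|\Re z_j|\le s(z)+2dk$ on $\Pi_k$, we obtain (S2) with $R=R_0R_1$.

\emph{Sufficiency.} We check that $F=m\Phi_\vp$ satisfies the hypotheses of Lemma \ref{pw}. By a partition of unity we may assume that, for some $I\in\cI(Y)$, $\supp\vp$ meets no hyperplane $y_i=0$ with $i\notin I$. Then $\widehat\vp_\eta/\Gamma^I_\eta$ is entire, and $F/\Gamma_\eps$ is entire by (S1).

As $A$ has non-negative entries, $\ell$ maps $\Pi_{k+1}$ into some $\Pi_{k'}$. The polynomial $Q=q_{k'}\circ\ell$ is not zero, since the constant components of $\ell$ are non-negative. By \eqref{est}, for every $l$,
$$|Q(z)\Phi_\vp(z)|\le C(1+|Az|)^{-l}R_2^{s(z)},\qquad z\in\Pi_{k+1},$$
where $R_2$ depends only on $A$ and on a cube containing $\supp\vp$. Together with (S2) this gives
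$$|Qq_{k+1}F|\le C(1+|z|)^{-k-1}(RR_2)^{s(z)}\quad\text{on }\Pi_{k+1}.$$
Inequality \eqref{div}, applied to $q_{k+1}F$, yields the required bound for $q_kF$ on $\Pi_k$.

For $\vp\in\cD(Y)$ let $M\vp\in\cD(B_{RR_2})$ be the function given by Lemma \ref{pw}. The function $\Phi_\vp$ is regular at each $\alpha\in N_\eps$, because $\ell_i(\alpha)\equiv\eta_i$ whenever $Y$ meets $\{y_i=0\}$. Hence
$$\int x^\alpha M\vp\,dx=m(\alpha)\int\vp\,y^{\ell(\alpha),\eta}\,dy$$
if $\alpha\in N_\eps$ and $\ell(\alpha)\in\N_0^n$. All other moments vanish, by (S3) or by parity. So $M$ is linear, and it is continuous on each $\cD(K)$ by the closed graph theorem. Its transpose is the required operator.
\end{proof}

It remains to take $X$ into account. For a symbol $m$ there is $U\in\cE'(\R^d)$ whose moments are $m(\alpha)$ for $\alpha\in N_\eps$ and $0$ otherwise. Indeed, for large $N$ the first paragraph of the proof of Lemma \ref{pw} applies to $m(z)\prod_j(z_j+2)^{-N}$. It gives a compactly supported $u\in L_1$, and we take $U=\prod_j(\theta_j^*+2)^Nu$.

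Let now admissible maps $\ell_\eps(z)=A_\eps z+b_\eps$ and symbols $m_\eps$ be given for all $\eps$, with corresponding $\eta_\eps$ and $U_\eps$. Write $|y|^A=(|y|^{Ae_1},\dots,|y|^{Ae_d})$. For $y\in Y_*$ define $\kappa_y\in\cE'(\R^d)$ by
$$\kappa_y(f)=\sum_\eps y^{b_\eps,\eta_\eps}\,(U_\eps)_x\,f(x\,|y|^{A_\eps}).$$
The support condition is
\begin{equation}\label{supp}
\bigcup_{y\in K\cap Y_*}\supp\kappa_y\Subset X\qquad\text{for every compact }K\subset Y.
\end{equation}
It holds automatically if $X=\R^d$.

\begin{theorem}\label{mon}
Every monomial operator $L:\cD'(X)\to\cD'(Y)$ satisfies
$$Lx^\alpha=m_\eps(\alpha)\,y^{\ell_\eps(\alpha),\eta_\eps},\qquad\alpha\in N_\eps,\quad\eps\in\{0,1\}^d,$$
with admissible maps $\ell_\eps$ and symbols $m_\eps$ for which \eqref{supp} holds. Conversely, all such data define a unique monomial operator.
\end{theorem}

\begin{proof}
For $X=\R^d$ this follows from Propositions \ref{admis} and \ref{symbol}. An operator on $\cD'(X)$ can be composed with the restriction $\cD'(\R^d)\to\cD'(X)$. So we only have to show that \eqref{supp} holds if and only if $M:\cD(Y)\to\cD(\R^d)$ maps each $\cD(K)$ into some $\cD(K')$ with $K'\subset X$ compact.

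By construction $\kappa_y(x^\alpha)=(Lx^\alpha)(y)$. Choose $\gamma\in2\N_0^d$ with $\ell_\eps(\gamma)\ge0$ for all $\eps$ with $m_\eps\ne0$. Then
$$\kappa_y(x^\gamma f)=\sum_\eps y^{\ell_\eps(\gamma),\eta_\eps}\,(x^\gamma U_\eps)_x\,f(x\,|y|^{A_\eps}),$$
so $x^\gamma\kappa_y$ stays bounded in $\cE'(\R^d)$ when $y$ is bounded. Comparison of moments gives
$$x^\gamma M\vp=\int\vp(y)\,x^\gamma\kappa_y\,dy,\qquad\vp\in\cD(Y).$$
Since $M\vp$ is continuous, it has the same support as $x^\gamma M\vp$. So \eqref{supp} is sufficient.

For $\vp\in\cD(Y_*)$ the same formula holds with $\gamma=0$. Hence $\kappa_y$ is the limit of $M\vp$ as $\vp$ runs through an approximate identity at $y\in Y_*$. Applying the assumption on $M$ to a compact neighbourhood of $K$, we see that \eqref{supp} is necessary.
\end{proof}

No further restriction on the exponents is hidden in (S1)--(S3).

\begin{example}
The entire function $g(w)=\prod_{\nu\ge1}(1-e^{-w-\nu})$ is bounded on every half-plane $\Re w\ge-k$, and its real zeros are the negative integers. Let $\ell$ be admissible and $\chi\in\cD((0,\infty)^d)$, $\chi\ge0$, $\chi\ne0$. Then
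$$m(z)=\widehat\chi_\eps(z)\prod_ig(\ell_i(z))$$
is a symbol, and $m(\alpha)\ne0$ whenever $\ell(\alpha)\in\N_0^n$.

Thus there is an operator on $\cD'(\R)$ with $x^\alpha\mapsto m_\alpha x^{2\alpha}$ and all $m_\alpha\ne0$. On the other hand, by Theorem \ref{mon}, an operator on $\cD'(\R)$ with $x^{2\alpha}\mapsto m_\alpha x^\alpha$, or with $x^\alpha\mapsto m_\alpha x^{\alpha^2}$, has all $m_\alpha=0$.
\end{example}

\section{Hadamard operators and their eigenvalues}

In this section $n=d$, and $J$ is the set of those $j$ for which $Y$ meets $\{y_j=0\}$. Its complement is $J^c$. We write $\cE'_H$ for $\cE'_{\{1,\dots,d\}}$.

In the definition of $\cE'_J$ the $u_\beta$ may be taken with support in any given neighbourhood of $\supp U$. For this, multiply by a cut-off function and use Leibniz's rule.

\begin{theorem}\label{had}
For a family $(m_\alpha)_{\alpha\in\N_0^d}$ the following are equivalent.

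1. There is a Hadamard operator $\cD'(X)\to\cD'(Y)$ with eigenvalues $m_\alpha$.

2. $m_\alpha=U(x^\alpha)$ for some $U\in\cE'_J$ with $(\supp U)Y\subset X$.

3. $m_\alpha=m_\eps(\alpha)$ for $\alpha\in N_\eps$, where $m_\eps/\Gamma_\eps^{J^c}$ is entire and, for some $R$ and all $k$,
\begin{equation}\label{growth}
|q_k(z)m_\eps(z)|\le C_k(1+|z|)^{N_k}R^{s(z)},\qquad z\in\Pi_k;
\end{equation}
and the distribution $U\in\cE'(\R^d)$ with moments $m_\alpha$, which then exists, satisfies $(\supp U)Y\subset X$.
\end{theorem}

\begin{proof}
1.$\Leftrightarrow$3. Apply the preceding section with $\ell_\eps(z)=z$. All sets in $\cI(Y)$ lie in $J$, and $\{j\}\in\cI(Y)$ for $j\in J$. So (S1) says that $m_\eps/\Gamma_\eps^{J^c}$ is entire. Condition (S2) is \eqref{growth}, and (S3) is void. With $U=\sum U_\eps$ we have $\supp\kappa_y=(\supp U)y$. If $K\subset Y$ is a closed ball, the closure of the union in \eqref{supp} is $(\supp U)K$. Hence \eqref{supp} means $(\supp U)Y\subset X$.

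3.$\Rightarrow$2. We use a form of Schwartz's parametrix argument, cf.\ \cite{LS,V3}. Let $K\subset Y_*$ be a closed cube with centre $a$. For $\vp\in\cD(K)$ the $\widehat\vp_\eps$ are entire. By \eqref{mult} and Lemma \ref{mellin}, $M\vp$ is flat on $x_j=0$ for $j\in J$.

Given $k$, there is $N$ with $\|M\vp\|_k\le C\|\vp\|_N$ on $\cD(K)$. So $M$ extends to $C^N$-functions $g$ supported in the interior of $K$. Then $Mg$ is a compactly supported $C^k$-function, its derivatives of order $\le k$ vanish on these hyperplanes, and its moments are $m_\alpha\int x^\alpha g$.

The Dirac measure $\delta_a$ is a finite sum of derivatives of such functions $g$. Since $\partial^\beta g=\partial^\beta x^\beta(g/x^\beta)$ and the operator $\partial^\beta x^\beta$ is a polynomial in $\theta$, we can write $\delta_a=\sum\theta^\beta g_\beta$ with $g_\beta$ of the same kind. Then $\sum\theta^\beta Mg_\beta$ has the moments $m_\alpha a^\alpha$. So it is the image of $U$ under $x\mapsto ax$. Dilating back we get the required representation of $U$.

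2.$\Rightarrow$3. Choose $R$ with $\supp U$ in the interior of $B_R$. For given $k$ write $U=\sum(\theta^*)^\beta u_\beta$, where the $u_\beta\in C^{dk}$ are supported in $B_R$ and vanish to order $dk$ on $x_j=0$, $j\in J$. Put $m_\eps(z)=\sum z^\beta\widehat{(u_\beta)}_\eps(z)$. This function is in $\cN$ and equals $m_\alpha$ on $N_\eps$, so it does not depend on $k$. Part 1 of Lemma \ref{mellin} gives the assertions on its poles and growth.
\end{proof}

For $X=Y$ the result can be expressed by the class $\OH$. The case $\Omega=\R^d$ of the next corollary is the main theorem of \cite{V1}. The cases $0\in\Omega$ and $\Omega\subset\R_*^d$ are in \cite{V2}.

\begin{corollary}\label{omega}
Let $\Omega\subset\R^d$ be any non-empty open set. The Hadamard operators on $\cD'(\Omega)$ are exactly the maps $S\mapsto S\star T$ where $T\in\OH$, $\supp T\subset W_\delta$ for some $\delta>0$, and $(1/\supp T)K\Subset\Omega$ for every compact $K\subset\Omega$.
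\end{corollary}

\begin{proof}
If $(\supp U)\Omega\subset\Omega$ and $j\notin J$, then $\supp U$ does not meet $\{x_j=0\}$. So for $X=Y=\Omega$ we may replace $\cE'_J$ by $\cE'_H$ in Theorem \ref{had}.

The involution $\tilde u(\xi)=u(1/\xi)/|\xi_1\cdots\xi_d|$ acts on $\cD'(\R_*^d)$ and interchanges $\theta_j$ and $\theta_j^*$. Let $U=\sum(\theta^*)^\beta u_\beta\in\cE'_H$, with $\supp u_\beta\subset B_R$ and $|u_\beta(x)|\le C\min_j|x_j|^k$. Then $\tilde u_\beta$ is supported in $W_{1/R}$ and is $O(|\xi|^{-k})$. So $T=\tilde U=\sum\theta^\beta\tilde u_\beta$, extended by zero, is in $\OH$.

Conversely, let $T=\sum\theta^\beta t_\beta\in\OH$ be supported in $W_\delta$. Using a cut-off function with bounded Euler derivatives, we may assume $\supp t_\beta\subset W_{\delta/2}$. The $t_\beta$ can be chosen to decrease like any prescribed power. Put
$$m_\eps(z)=\sum z^\beta\int t_\beta(\xi)\,\xi^{-z-\be,\eps}\,d\xi.$$
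For $\vp\in\cD(\R^d)$ the function
$$x\mapsto T_\xi\vp(x\xi)=\sum\int t_\beta(\xi)\,((\theta^*)^\beta\vp)(x\xi)\,d\xi,\qquad x\in\R_*^d,$$
is bounded and has bounded support. By Fubini's theorem its moments are $m_\eps(\alpha)\int x^\alpha\vp$, $\alpha\in N_\eps$. So $m_\eps$ does not depend on the representation of $T$. Hence it is entire and satisfies \eqref{growth} with $R=\max(1,2/\delta)$. By Theorem \ref{had}, $M\vp=T_\xi\vp(\cdot\,\xi)$ is the transpose of a Hadamard operator on $\cD'(\R^d)$. Comparison of moments shows that the corresponding element of $\cE'_H$ is $U=\sum(\theta^*)^\beta\tilde t_\beta$. The two constructions are therefore inverse to each other.

Finally, $\supp U\cap\R_*^d=1/\supp T$. For $\vp\in\cD(\R_*^d)$ the continuous function $M\vp$ is supported in the closure of $(1/\supp T)\supp\vp$. It tends to $U$ as $\vp$ runs through an approximate identity at $\be$. So $\supp U$ is the closure of $1/\supp T$, and the two support conditions agree.
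\end{proof}

\begin{corollary}
1. The eigenvalue families of Hadamard operators on $\cD'(\R^d)$ are exactly those which on each $N_\eps$ are the values of an entire function $m_\eps$ with
$$|m_\eps(z)|\le C_k(1+|z|)^{N_k}R^{s(z)},\qquad z\in\Pi_k,$$
for some $R$ and all $k$.

2. For $U\in\cE'(\R^d)$ the operator $f\mapsto U_xf(x\,\cdot)$ on $C^\infty(\R^d)$ extends to an operator on $\cD'(\R^d)$ if and only if $U\in\cE'_H$.
\end{corollary}

\begin{proof}
Take $X=Y=\R^d$ in Theorem \ref{had}. For 1., remove $q_k$ by \eqref{div}. For 2., note that the eigenvalues are $U(x^\alpha)$ and that the polynomials are dense in $C^\infty(\R^d)$.
\end{proof}

For two different sets new eigenvalue families appear.

\begin{example}
Let $X=\R$ and $Y=\R_*$. Then $J=\emptyset$, and every $U\in\cD(\R)$ defines a Hadamard operator. If $U(0)\ne0$, its symbol $\widehat U_0$ has a pole at $-1$. So no operator on $\cD'(\R)$ has the same eigenvalues.
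\end{example}

\section{Operators with boundedly many terms}

Differential operators with polynomial coefficients are finite sums of monomial operators. Up to an Euler operator, the same is true of every operator which sends monomials to polynomials with a bounded number of terms.

\begin{theorem}\label{sparse}
For an operator $L:\cD'(X)\to\cD'(Y)$ which maps polynomials to polynomials the following are equivalent.

1. There is $r$ such that every $Lx^\alpha$ has at most $r$ terms.

2. There is a polynomial $q\ne0$ such that $L\circ q(\theta)$ is a finite sum of monomial operators.

In this case $2^dr$ summands suffice, and $q$ can be taken to be a product of affine functions.
\end{theorem}

\begin{proof}
2.$\Rightarrow$1. Since $q(\theta)x^\alpha=q(\alpha)x^\alpha$, this follows from Theorem \ref{rigid}.

1.$\Rightarrow$2. We may assume $L\ne0$. Apply Theorem \ref{rigid} to every parity class. We get distinct affine maps $\ell_1,\dots,\ell_t$, $t\le2^dr$, with $E(\alpha)\subset\{\ell_1(\alpha),\dots,\ell_t(\alpha)\}$ for all $\alpha$. Choose $v\in\C^n$ such that the affine functions $\lambda_j=v\cdot\ell_j$ are distinct. For an operator $P:\cD'(X)\to\cD'(Y)$ put
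$$D_jP=(v\cdot\theta)\circ P-P\circ\lambda_j(\theta).$$
The operator $L_i=\big(\prod_{j\ne i}D_j\big)L$ satisfies
$$L_ix^\alpha=\sum_{p\in E(\alpha)}m_{\alpha,p}\prod_{j\ne i}(v\cdot p-\lambda_j(\alpha))\,y^p.$$
Only $p=\ell_i(\alpha)$ can contribute, so $L_i$ is a monomial operator. Let $h_i=\prod_{j\ne i}(\lambda_i-\lambda_j)$ and $q=\prod_ih_i$. Lagrange's interpolation formula gives the polynomial identity
$$\sum_i(q/h_i)(z)\prod_{j\ne i}(w-\lambda_j(z))=q(z).$$
Hence $L\circ q(\theta)=\sum_iL_i\circ(q/h_i)(\theta)$ on polynomials, and so on $\cD'(X)$. Each summand is a monomial operator.
\end{proof}

The factor $q(\theta)$ is needed already for $d=n=1$ and $r=2$.

\begin{example}
Fix $\psi\in\cD(\R)$ with $\int\psi=1$. For $S\in\cD'(\R)$ let $LS$ be the primitive of $S$ which vanishes on $\psi$. Then $L$ is an operator on $\cD'(\R)$ and
$$Lx^\alpha=\frac1{\alpha+1}\Big(y^{\alpha+1}-\int\psi(t)\,t^{\alpha+1}dt\Big).$$
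Suppose that $L$ is a finite sum of monomial operators. For large odd $\alpha$, only summands with $\ell(z)=z+1$ on the odd class contribute to the coefficient of $y^{\alpha+1}$. By Lemma \ref{uniq} the sum of their symbols is $1/(z+1)$. This contradicts (S1), because $\Gamma_1(z)=\Gamma(z/2+1)$ is regular at $-1$.
\end{example}

\end{document}
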